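# Exact order of the tunneling levels of $D_{5d}$ and $D_{3d}$ polarons on $C_{60}$ anions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic Jahn-Teller problem of $C_{60}^{-}$ and singlet $C_{60}^{2-}$ is studied for any number of $h_g$ modes, including the cubic anharmonicity and quadratic coupling that localize the polarons. Under explicit inequalities on the constants, and with no adiabatic or tunneling approximation, we prove the order $T_{1u}<T_{2u}<G_u$ for $D_{5d}$ polarons and $T_{1u}<G_u<T_{2u}$ for $D_{3d}$ polarons. For the dianion, $A_g<H_g$ lie below all other species. Some restriction is necessary: we construct a model with six $D_{5d}$ minima whose ground state is $T_{2u}$.

---

An electron added to $C_{60}$ enters the threefold $t_{1u}$ orbital and couples to the eight $h_g$ vibrations of the cage [1]. The resulting Jahn-Teller (JT) effect shapes the photoemission and near-infrared spectra of the anions, and some infrared bands have been attributed to tunneling between equivalent distortions [2]. Such assignments depend on the symmetries and order of the lowest vibronic levels.

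With linear coupling alone the problem has $SO(3)$ symmetry, and its levels are known from limiting cases and numerical diagonalization [3,4]. Nonlinear terms warp the trough of minima into six $D_{5d}$ or ten $D_{3d}$ wells. Wang *et al.* [5] diagonalized a Su-Schrieffer-Heeger Hamiltonian in the span of six displaced $D_{5d}$ polaron states. They found $T_{1u}$ below $T_{2u}$ for $C_{60}^{-}$ and $A_g$ below $H_g$ for $C_{60}^{2-}$. Dunn and Bates [6] treated both kinds of wells with similar states. Liu *et al.* [7] computed the quadratic constants from first principles and the resulting level shifts numerically.

Exact results are scarce. The rule that the ground state keeps the electronic symmetry [8] fails for $H\otimes h$ [9], and for $E\otimes e$ and $T\otimes t_2$ with strong quadratic coupling [10]. Freericks and Lieb [11] proved that a general electron-phonon system with an even number of electrons has a singlet ground state. Iwahara [12] recently proved the level order of the linear one-mode $E\otimes e$ model, using a conserved angular momentum that warping destroys. To our knowledge, no ordering has been proved for the warped icosahedral problem.

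In this paper we first write down the complete third-order $t_{1u}$-shell Hamiltonian and find two bases in which its off-diagonal elements have one sign. The level order then follows from the positivity and overlap argument of Lieb and Mattis [13], applied to a character expansion like that of Ginibre [14]. Next we treat the harmonic model with quadratic coupling, and show by an example that the tunneling doublet can be inverted. Finally we bound the splitting and discuss the effects left out.

We set $\hbar=1$ and use mass-weighted coordinates. Each of the $N$ modes is a real symmetric traceless $3\times3$ matrix $Q_k$, with $\rho_k=|Q_k|=({\rm Tr}\,Q_k^2)^{1/2}$. The electrons enter through a matrix of operators $Q_0$, defined by ${\rm Tr}(XQ_0)=\sum_{ij\sigma}X_{ij}c^\dagger_{i\sigma}c_{j\sigma}$ for symmetric traceless $X$. We take $n=1$ electron, or $n=2$ in a spin singlet. The orbital states are then symmetric tensors, and $\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$ has nonnegative elements in the occupation basis.

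Let $e_\alpha$ be unit vectors along the six five-fold axes, $P_\alpha=e_\alpha e_\alpha^T$ and $q_\alpha={\rm Tr}(P_\alpha Q)$. There are two trilinear invariants of $h_g$ [1,6], which we choose as

$$T_+(Q,Q',Q'')={\rm Tr}(QQ'Q''),\qquad T_-=\tfrac{25}{16}\sum_\alpha q_\alpha q'_\alpha q''_\alpha-T_+ .\tag{1}$$

The Hamiltonian is

$$H=-\tfrac12\sum_{k=1}^N\nabla_k^2+F(\rho_1,\dots,\rho_N)-V,$$

$$V=\tfrac12\sum_{k\ne l}J_{kl}{\rm Tr}(Q_kQ_l)+\tfrac16\sum_{klm}(a_{klm}T_++b_{klm}T_-)(Q_k,Q_l,Q_m).\tag{2}$$

The indices in $V$ run from $0$ to $N$, with $0$ occurring at most once in a term, and the real coefficients are symmetric. Thus $g_k=J_{0k}$ are the linear vibronic constants and $a_{0kl},b_{0kl}$ the quadratic ones. The remaining coefficients are force constants. Only the $b$ terms break $SO(3)$.

We allow Dirichlet walls at $\rho_k=R_k\le\infty$, and put $R_0=n\sqrt{2/3}$, the largest value of $|\langle Q_0\rangle|$. The function $F\geq 0$ is smooth and tends to infinity at large distortion, and $\|V\|\le\theta F+{\rm const}$ with $\theta<1$. Then $H$, defined by its quadratic form, has discrete spectrum. We write $E(\Gamma)$ for its lowest level of species $\Gamma$.

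Take the $z$ axis along a five-fold axis, so that the other five are $e_j=(2\cos\frac{2\pi j}5,2\sin\frac{2\pi j}5,1)/\sqrt5$. Define

$$u=\tfrac12Q^{zz},\qquad \zeta=Q^{zx}+iQ^{zy},\qquad s=\tfrac12(Q^{xx}-Q^{yy})+iQ^{xy}.$$

Then $|Q|^2=6u^2+2|\zeta|^2+2|s|^2$. The axis $z$ has $q=2u$, and the others have $q_j=\frac25[-u+2{\rm Re}(\zeta\eta^{-j}+s\eta^{-2j})]$, where $\eta=e^{2\pi i/5}$. Substitution in Eq. (1) gives

$$\begin{aligned}T_+(Q,Q,Q)&=6u^3+3u|\zeta|^2-6u|s|^2+3{\rm Re}(\zeta^2\bar s),\\ T_-(Q,Q,Q)&=6u^3-6u|\zeta|^2+3u|s|^2+3{\rm Re}(s^2\zeta).\end{aligned}\tag{3}$$

The isometry $(u,\zeta,s)\to(u,s,\bar\zeta)$ turns $T_+$ into $T_-$. Since ${\rm Tr}\,Q^4=|Q|^4/2$, the traceless part of $Q^2$ has norm $|Q|^2/\sqrt6$. The symmetric bilinear form $T_+(\cdot,\cdot,Q'')$ therefore has norm at most $|Q''|/\sqrt6$, and

$$|T_\pm(Q,Q',Q'')|\le|Q||Q'||Q''|/\sqrt6 .\tag{4}$$

We shall use three conditions.

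**(I)** For all $k\ne l$, $\;J_{kl}\ge 6^{-1/2}\sum_m(|a_{klm}|+|b_{klm}|)R_m$, with $0\cdot\infty=0$. The pairs for which the inequality is strict, called links, connect all the indices $0,\dots,N$.

**(II)** All $a_{klm}\ge0$. The $b_{klm}$ are all $\ge0$ or all $\le0$, and are not all zero.

**(III)** All $a_{klm}\ge b_{klm}$.

Condition (I) prevents the nonlinear terms from reversing a bilinear coupling. If the only cubic constants are $a_{kkk}$ and $b_{kkk}$ of the normal modes, it merely asks that $g_k>0$. No walls are then needed, and the frequencies and the sizes of all couplings are arbitrary.

The sign of $b$ selects the polaron. Put all electrons in the orbital along a unit vector $e$, and let every $Q_k$ be a positive multiple of $ee^T-\frac13$. Then $T_+$ attains the bound (4). On a five-fold axis $T_-=T_+$. On a three-fold axis $\sum q_\alpha^3=0$, so $T_-=-T_+$. Under (I) and (II), every term of $V$ is thus maximized at fixed radii by the $D_{5d}$ configuration if $b\ge0$, and by the $D_{3d}$ configuration if $b\le0$.

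We now expand the wave function in channels, $\psi=\sum_c\psi_c(r)|c\rangle$, in two ways. In the five-fold frame the orbitals are $|0\rangle=|z\rangle$ and $|\pm\rangle=(|x\rangle\pm i|y\rangle)/\sqrt2$, and $r=\{u_k,|\zeta_k|,|s_k|\}$. The label $c$ gives the occupations $n_0,n_\pm$ and the integers in the factor $\prod_k\exp(il_k\arg\zeta_k+il'_k\arg s_k)$. The quantity $M=n_+-n_-+\sum_k(l_k+2l'_k)$ is conserved modulo 5. With spin sums understood,

$$u_0=\tfrac16(2n_0-n_+-n_-),\qquad \zeta_0=(c_+^\dagger c_0+c_0^\dagger c_-)/\sqrt2,\qquad s_0=c_+^\dagger c_- .$$

All the $u_k$ are diagonal in $c$, and all the $\zeta_k,s_k$ and their adjoints have nonnegative elements. By Eq. (3), the part of $V$ that changes the channel is

$$V'=2\sum_{k<l}{\rm Re}\left(J^\zeta_{kl}\zeta_k\bar\zeta_l+J^s_{kl}s_k\bar s_l\right)+\tfrac12\sum_{klm}{\rm Re}\left(a_{klm}\zeta_k\zeta_l\bar s_m+b_{klm}s_ks_l\zeta_m\right),\tag{5}$$

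$$J^\zeta_{kl}=J_{kl}+\sum_m(\tfrac12a_{klm}-b_{klm})u_m,\qquad J^s_{kl}=J_{kl}+\sum_m(\tfrac12b_{klm}-a_{klm})u_m .$$

Here Re denotes the Hermitian part. Since $|u_m|\le R_m/\sqrt6$, condition (I) makes $J^\zeta$ and $J^s$ nonnegative, and positive on the links. Under (II) with $b\ge0$, all elements of $V'$ are then nonnegative. The $b$ terms of Eq. (5) are the only ones that change $M$, and they change it by $\pm5$. For $b\le0$ we therefore obtain the same property in the basis $(-1)^M|c\rangle$.

In the two-fold frame, $x,y,z$ are three perpendicular two-fold axes. Now $r$ consists of the diagonal parts $D_k$ of $Q_k$ and the moduli of the off-diagonal elements. The label $c$ gives the occupations of $x,y,z$ and the parity of $\psi$ in each off-diagonal element $Q_k^{ij}$. The conserved quantity is the character of the group $D_2$. Each $e_\alpha$ lies in a coordinate plane, so $\sum q_\alpha^3$ has no term $Q^{yz}Q^{zx}Q^{xy}$. Hence $D_2$ invariance gives

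$$V'=2\sum_{k<l}\sum_{i<j}J^{ij}_{kl}Q_k^{ij}Q_l^{ij}+\sum_{klm}(a_{klm}-b_{klm})Q_k^{yz}Q_l^{zx}Q_m^{xy}.\tag{6}$$

Here $J^{ij}_{kl}=J_{kl}+\sum_m(a_{klm}T_++b_{klm}T_-)(O,O,D_m)$, where $O$ is the symmetric matrix of unit norm with only $ij$ and $ji$ entries. By Eq. (4) and (I), $J^{ij}_{kl}$ is nonnegative, and positive on the links. Multiplication by $Q_k^{ij}$ reverses one parity with amplitude $|Q_k^{ij}|$. Under (I) and (III), all elements of $V'$ are again nonnegative.

In either frame, $V'$ connects all channels of a symmetry sector. To see this, let mode 1 be linked to 0. A link between two modes transfers a phonon label from one to the other. For two modes linked to 0, the same is done by an electron hop using one mode and the reverse hop using the other. Any electron configuration needed for this can be prepared and later restored by retracing the same hops. Every channel is therefore connected to one with all electrons in $|0\rangle$, or in $|x\rangle$, and with phonon labels on mode 1 only.

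The cycle $0\to-\to+\to0$ exchanges one unit of $l'_1$ for two units of $l_1$, so all channels with the same $M$ are connected. Any nonzero $b_{klm}$ then joins $M$ to $M+5$. In the two-fold frame, the $D_2$ character fixes the three parities of mode 1 up to a simultaneous reversal, and the cycle $x\to y\to z\to x$ performs that reversal.

In each sector the Schrödinger equation now has the form

$$\left(-\tfrac12\Delta_r+w_c-E\right)\psi_c=\sum_{c'}v_{cc'}\psi_{c'},\qquad v_{cc'}\ge0,\tag{7}$$

on a connected open set of $r$. Here $\Delta_r$ is the reduced Laplacian, the coefficients are real and smooth, and each sum is finite. Let $\psi$ be a real lowest state, and let $|\psi|$ have components $|\psi_c|$. Taking moduli preserves the norm, the boundary conditions and the diagonal potential energy. It raises neither the kinetic energy nor $-\langle V'\rangle$. So $|\psi|$ is also a lowest state.

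For any nonnegative solution, the right side of Eq. (7) is nonnegative. By the strong maximum principle [15], each component is then either positive everywhere or identically zero. If one component vanishes, Eq. (7) forces its neighbors to vanish, and hence all of them. Applying this to $|\psi|$ and to $|\psi|-\psi$ shows that $\psi$ has one strict sign. Two such states cannot be orthogonal. *The lowest state of each sector is therefore nondegenerate and has positive components.*

A nondegenerate state belongs to a single species of $I_h$, and a positive state overlaps every nonzero vector with nonnegative components. Suppose that a sector contains such a vector of pure species $\Gamma$. Then its lowest state is of species $\Gamma$, and the level $E(\Gamma)$ holds exactly one multiplet of that species. Every other species occurring in the sector lies strictly higher.

For $C_{60}^-$ the required vectors are listed in Table 1. They are built from $Q=Q_1$ and multiplied by a Gaussian in the $\rho_k$. Contracting a harmonic cubic polynomial twice with $Q$ and once with the orbital gives a state with $L=3$, which reduces to $T_{2u}\oplus G_u$. The cubic $xyz$ gives the last vector of Table 1. It is $G_u$ because $T_{2u}$ has no $D_2$-invariant member. The cubics $z(x+iy)^2$ and $(x-iy)^3$ give two vectors of equal norm,

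$$\Phi_2=\left(s|0\rangle+\sqrt2\,\zeta|+\rangle\right)/\sqrt3,\qquad \Phi_{-3}=\bar s\,|-\rangle .$$

The six polaron-like vectors $q_\alpha|e_\alpha\rangle$ span $T_{1u}\oplus T_{2u}$ [5]. Their member with $M\equiv2$ is $\sum_j\eta^{2j}q_j|e_j\rangle\propto\sqrt3\,\Phi_2+\sqrt2\,\Phi_{-3}$. Consequently

$$\Phi_T=\sqrt3\,\Phi_2+\sqrt2\,\Phi_{-3}\in T_{2u},\qquad \Phi_G=\sqrt2\,\Phi_2-\sqrt3\,\Phi_{-3}\in G_u .\tag{8}$$

The first is nonnegative in the basis used for $b\ge0$, and the second in the basis used for $b\le0$.

Table 1 now gives our main result. *Under (I) and either (II) or (III), the ground level of $C_{60}^-$ is a single $T_{1u}$ triplet. Under (I) and (II),*

$$E(T_{1u})<E(T_{2u})<E(G_u),\,E(H_u)\qquad (b\ge0,\ D_{5d}\text{ polarons}),\tag{9}$$

$$E(T_{1u})<E(G_u)<E(T_{2u}),\,E(H_u)\qquad (b\le0,\ D_{3d}\text{ polarons}).\tag{10}$$

*Under (I) and (III),*

$$E(G_u)<E(H_u),\,E(A_u).\tag{11}$$

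In case (10), condition (III) holds automatically. The $T_{2u}$ and $G_u$ levels thus have a definite order for every strength of warping, from almost free pseudorotation to deep wells.

The same argument applies to $C_{60}^{2-}$, with the vectors of Table 2. *Under (I) and either (II) or (III), the lowest spin singlet is nondegenerate and*

$$E(A_g)<E(H_g)<E(T_{1g}),\,E(T_{2g}),\,E(G_g).\tag{12}$$

For quadratic coupling, condition (I) requires walls. These can be removed for a range of $D_{5d}$ couplings. Let $F=\frac12\sum K_k\rho_k^2$ and $R_k=\infty$ for $k\geq1$. Let the only cubic constants be the $N\times N$ matrices $a=(a_{0kl})$ and $b=(b_{0kl})\neq0$. With $J$ restricted to the modes, the potential for the $u_k$ is

$$U=3u\cdot{\cal K}(u_0)u-6u_0\,g\cdot u,\qquad {\cal K}(u_0)=K-J-u_0(a+b),$$

where $-n/6\le u_0\le n/3$. The standing bound on $V$ makes ${\cal K}$ positive definite. The static $D_{5d}$ distortion $d$ solves ${\cal K}(n/3)\,d=ng/3$. In place of (I) and (II) we assume, entry by entry,

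$$0\le\tfrac12a\le b\le2a,\qquad g\ge0,\qquad J_{kl}\ge\tfrac n6(a+b)_{kl}\quad(k\ne l),\qquad g\ge\max\left(b-\tfrac12a,\;a-\tfrac12b\right)d .\tag{13}$$

The last two inequalities are to be strict on a connecting set of links. Then ${\cal K}$ has nonpositive off-diagonal entries, so its inverse is nonnegative and $d\ge0$.

Substituting $u=d-y$ gives, up to a function of $u_0$,

$$U=3y\cdot{\cal K}(u_0)y-6(\tfrac n3-u_0)\,[g+(a+b)d]\cdot y .$$

We expand in oscillator states of the $y_k$, with a frequency $\Omega$ such that $\Omega^2\ge{\cal K}_{kk}(u_0)$ for all $k$ and $u_0$. Their occupation numbers become part of $c$. Since $y_k$ has nonnegative elements, $U-3\Omega^2y^2$ has nonpositive off-diagonal elements.

In Eq. (5) we now have $J^\zeta_{0l}=[g-(b-\frac12a)d+(b-\frac12a)y]_l$, and $J^s_{0l}$ is the same with $a$ and $b$ exchanged. Both have nonnegative elements by Eq. (13). For $k,l\ge1$, both $J^\zeta_{kl}$ and $J^s_{kl}$ are at least $J_{kl}-\frac n6(a+b)_{kl}$. The terms linear in $y$, together with the terms $y_ky_l$ on the links, connect all the new occupation numbers.

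The form domain is that of the oscillator, so it is preserved by taking moduli. The Gaussian $\exp(-\Omega\sum\rho_k^2/2)$ is a coherent state centered at $y=d\ge0$, so its components are nonnegative. The five-fold argument therefore goes through. *Under Eq. (13), the ground level of $C_{60}^-$ is $T_{1u}$, and Eqs. (9) and (12) hold without walls.*

For one mode of frequency $\omega$, the linear constant cancels from Eq. (13). The result holds for every $g>0$ provided that

$$0<\tfrac12a\le b\le2a,\qquad n(a+4b)<6\omega^2,\qquad n(4a+b)<6\omega^2 .\tag{14}$$

The line $a=b$ is the pure $D_{5d}$ coupling of Refs. [6,7]. On it the potential is stable for $na<\frac32\omega^2$, and Eq. (14) covers four fifths of this range.

To first order in the nonlinear constants, no sign conditions are needed. Start from the harmonic linear model of $C_{60}^-$ in normal coordinates, with signs chosen so that $g_k>0$. Here $M$ is exactly conserved. The lowest states $\Psi_2$ and $\Psi_{-3}$ with $M=2$ and $M=-3$ are positive, so they overlap $\Phi_2$ and $\Phi_{-3}$. Both therefore belong to the lowest $L=3$ multiplet. By Schur's lemma the two overlaps are equal, and the $T_{2u}$ and $G_u$ members have the coefficients of Eq. (8). The element of an invariant perturbation between $\Psi_2$ and $\Psi_{-3}$ is then $\frac{\sqrt6}5[\delta E(T_{2u})-\delta E(G_u)]$. Comparison with Eq. (5) gives

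$$\delta E(G_u)-\delta E(T_{2u})=\frac5{4\sqrt6}\sum_{klm}b_{klm}\langle\Psi_2|s_ks_l\zeta_m|\Psi_{-3}\rangle .\tag{15}$$

Every matrix element here is strictly positive, for all frequencies and linear couplings. Each $b_{klm}$ thus contributes with its own sign, and the $a_{klm}$ do not contribute.

One might expect Eq. (9) to follow from the presence of six $D_{5d}$ wells alone. It does not. Take $n=1$, $N=2$, $R_1=R_2=1$ and $F=\frac34\Lambda^2(\rho_1^4+\rho_2^4)$. Let the only other nonzero constants be

$$a_{kkk}=b_{kkk}=6\Lambda^2\quad(k=1,2),\qquad b_{012}=\lambda>0 .\tag{16}$$

This model satisfies (II) but violates (I). At $\lambda=0$ each mode moves in the potential $\Lambda^2(\frac34\rho^4-\frac{25}{16}\sum q_\alpha^3)$. At fixed $\sum q_\alpha^2=\frac45\rho^2$ and $\sum q_\alpha=0$, the cubic sum is largest only when one $q_\alpha$ is positive and the other five are equal. The minima are therefore the six points $Q=P_\alpha-\frac13$, and Eq. (3) shows that they are nondegenerate.

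We use the harmonic approximation theorem for such wells [16]. As $\Lambda\to\infty$, six levels lie within $o(\Lambda)$ of each other, below a gap of order $\Lambda$. Their eigenspace approaches the span of the six Gaussians centered at the minima. Projecting these Gaussians and orthonormalizing them symmetrically gives real states $|\alpha\rangle$ that are permuted by the group.

The group is transitive on ordered pairs of axes, so on these states the one-mode Hamiltonian is exactly $\epsilon-t\sum_{\alpha\ne\beta}|\alpha\rangle\langle\beta|$. Here $t=o(\Lambda)$, and $t>0$ because a scalar ground state is nondegenerate. The matrix of $Q$ tends to the diagonal matrix of its values in the wells.

Now put $\lambda=\kappa t$ with $\kappa$ fixed. The vibronic coupling is bounded by a constant times $t$, so states above the gap shift the low levels by $O(t^2/\Lambda)=o(t)$. The 108 lowest levels of $(H-2\epsilon)/t$ therefore converge, species by species, to those of

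$$h=-{\cal T}-\kappa\sum_{\alpha\beta}|\alpha\beta\rangle\langle\alpha\beta|\otimes X_{\alpha\beta},\tag{17}$$

where ${\cal T}$ changes either well label with unit amplitude. In well $\alpha$ one has $q_\gamma=\frac45(\delta_{\alpha\gamma}-\frac16)$. By Eq. (1), $X_{\alpha\beta}$ is then the traceless part of

$$\delta_{\alpha\beta}P_\alpha+\tfrac16(P_\alpha+P_\beta)-\tfrac12(P_\alpha P_\beta+P_\beta P_\alpha).$$

For $\alpha=\beta$ its largest eigenvalue is $10/45$, with eigenvector $e_\alpha$. For $\alpha\ne\beta$, choose signs so that $e_\alpha\cdot e_\beta=1/\sqrt5$. The eigenvalues are then $(1\mp3\sqrt5)/45$ on $e_\alpha\pm e_\beta$, and $-2/45$ on the normal to both. All are below $10/45$. Together with the extremal property following Eq. (4), this shows that the global adiabatic minima of the model are six $D_{5d}$ polarons.

For large $\kappa$ the six states $|\alpha\alpha\rangle|e_\alpha\rangle$ lie lowest. They are coupled in second order of ${\cal T}$, through the configurations $\alpha\beta$ and $\beta\alpha$. Their diagonal elements are equal, and the off-diagonal ones are

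$$-\frac2\kappa\,\langle e_\alpha|(\tfrac{10}{45}-X_{\alpha\beta})^{-1}|e_\beta\rangle=-\frac{45}\kappa\left[\frac{1+1/\sqrt5}{9+3\sqrt5}-\frac{1-1/\sqrt5}{9-3\sqrt5}\right]=\frac{15}\kappa\,e_\alpha\cdot e_\beta .$$

The Gram matrix $e_\alpha\cdot e_\beta$ has eigenvalue 2 on $T_{1u}$ and 0 on $T_{2u}$. Hence

$$\lim_{\Lambda\to\infty}\frac{E(T_{1u})-E(T_{2u})}{t}=\frac{30}\kappa+O(\kappa^{-2}).\tag{18}$$

*For $\kappa$ large, and then $\Lambda$ large, the ground level is a $T_{2u}$ triplet.* This persists under small changes of all the constants, including the addition of positive linear couplings. The sign is reversed because the intermediate state favors the orbital $e_\alpha-e_\beta$. The electron then turns through $116.6^\circ$ instead of $63.4^\circ$ between wells.

The size of the splitting is limited by a standard sum-rule inequality [17]. Consider a model without walls and with a polynomial potential. Let $\Psi$ be a normalized ground state with $M\equiv0$ and energy $E_0$. Let $\xi$ be a normalized real $h_g$ coordinate with $M=\pm2$. Then $\xi\Psi$ lies in the sectors $M\equiv\pm2$, whose lowest excitation energy we call $\Delta$. From $(H-E_0)\xi\Psi=-\partial_\xi\Psi$, the first and third moments of $H-E_0$ in $\xi\Psi$ are $\frac12$ and $\frac12\langle\partial_\xi^2H\rangle$. Therefore

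$$\Delta^2\le\langle\Psi|\partial_\xi^2H|\Psi\rangle .\tag{19}$$

When Eq. (9) or Eq. (12) holds, $\Delta$ is exactly the splitting $E(T_{2u})-E(T_{1u})$ or $E(H_g)-E(A_g)$.

The derivation of Eq. (19) also applies to the 60-orbital Hamiltonian of Ref. [5], where the right side is the squared mode frequency. If its ground state is $T_{1u}$, some $T_{2u}$, $G_u$ or $H_u$ level lies within one quantum of the softest $h_g$ mode. The observed quantum is about 34 meV [18], well below the splitting of 0.100 eV estimated in Ref. [5]. The eight-mode calculation of Ref. [4] gives about 30 meV.

According to Eqs. (9) and (10), resolving the order of $T_{2u}$ and $G_u$ would distinguish the two kinds of warping, even when it is too weak to localize the distortion. The parameter sets of Ref. [7] disagree on this point. We do not claim that the real molecule satisfies (I)–(III) or Eq. (13). Its warping appears to be weak [7], in which case Eq. (15) applies without those conditions.

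Several effects have been left out. Our inequalities compare the lowest levels of different species, and do not exclude a second $T_{1u}$ level between them. The other $\pi$ orbitals enter only through the nonlinear constants, so the order is not proved for the full 60-orbital model. Hund's coupling is absent from Eq. (2). It does not affect $C_{60}^-$, but it can place $H_g$ below $A_g$ in the dianion [3,4].

In summary, the tunneling orders $T_{1u}<T_{2u}$ and $A_g<H_g$ are exact for a class of multimode Hamiltonians with $D_{5d}$ warping, at arbitrary linear coupling and without knowledge of the tunneling paths. Reversing the warping exchanges $T_{2u}$ and $G_u$. When the quadratic coupling is allowed to dominate the linear one, the same six wells can have a $T_{2u}$ ground state.

**Table 1.** Symmetry sectors of $C_{60}^-$ and vectors whose components have one sign.

| Sector | Species present | Vector | Its species |
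|---|---|---|---|
| $M\equiv0$ | $A_u,T_{1u},T_{2u},H_u$ | $\vert0\rangle$ | $T_{1u}$ |
| $M\equiv1$ | $T_{1u},G_u,H_u$ | $\vert+\rangle$ | $T_{1u}$ |
| $M\equiv2$, $b\ge0$ | $T_{2u},G_u,H_u$ | $\Phi_T$ | $T_{2u}$ |
| $M\equiv2$, $b\le0$ | $T_{2u},G_u,H_u$ | $\Phi_G$ | $G_u$ |
| $D_2$, like $x$ | $T_{1u},T_{2u},G_u,H_u$ | $\vert x\rangle$ | $T_{1u}$ |
| $D_2$, invariant | $A_u,G_u,H_u$ | $Q^{yz}\vert x\rangle+Q^{zx}\vert y\rangle+Q^{xy}\vert z\rangle$ | $G_u$ |

**Table 2.** The same for singlet $C_{60}^{2-}$.

| Sector | Species present | Vector | Its species |
|---|---|---|---|
| $M\equiv0$ | $A_g,T_{1g},T_{2g},H_g$ | $\vert00\rangle+\vert{+-}\rangle+\vert{-+}\rangle$ | $A_g$ |
| $M\equiv1$ | $T_{1g},G_g,H_g$ | $\vert{0+}\rangle+\vert{+0}\rangle$ | $H_g$ |
| $M\equiv2$ | $T_{2g},G_g,H_g$ | $\vert{++}\rangle$ | $H_g$ |
| $D_2$, invariant | $A_g,G_g,H_g$ | $\vert xx\rangle+\vert yy\rangle+\vert zz\rangle$ | $A_g$ |
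| $D_2$, like $xy$ | $T_{1g},T_{2g},G_g,H_g$ | $\vert xy\rangle+\vert yx\rangle$ | $H_g$ |
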